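\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}{Corollary}
\newtheorem*{thmM}{Main Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\rs}{\mathbb{P}^1}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\cau}{\mathcal{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\diam}{\operatorname{diam}}

\title{On approximation in Bers spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Rational approximation; Bers spaces; Hyperbolic metric; Kleinian groups}

\begin{document}

\begin{abstract}
We extend Bers' approximation theorem to all the spaces $A^p_q$, $p\geq 1$, $q>1$, of an
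arbitrary hyperbolic open subset of the plane: the natural rational functions with poles on
the boundary are dense as soon as they belong to the space, which is always the case if
$pq\geq 2$. It follows that the Bers map into Eichler cohomology is injective in every weight
$q\geq2$, for every non-elementary Kleinian group. The range $pq<2$ is treated by means of a
maximum principle for $\dbar$ whose constant does not depend on the domain.
\end{abstract}

\maketitle

\section{Notations}

We fix the following conventions.
\begin{itemize}
\item $\Delta$ is the unit disk, $B(a,r)$ is an open Euclidean disk, and $\rs=\C\cup\{\infty\}$.
\item Unless otherwise stated, $\Omega$ is a nonempty open subset of $\C$ omitting at least two
points. It may be unbounded or disconnected. Its boundary $\partial\Omega$ is taken in $\C$, and
has at least two points.
\item $\rho=\rho_\Omega$ is the density of the hyperbolic metric on each component of $\Omega$,
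with $\rho_\Delta(z)=(1-|z|^2)^{-1}$, and $\delta=\delta_\Omega$ is the Euclidean distance to
$\C\setminus\Omega$. By the Schwarz lemma, $\rho\leq 1/\delta$.
\item Integrals and $L^p$ norms refer to Lebesgue measure unless another measure is named,
$p'$ is the exponent conjugate to $p$, and $\dbar=\partial/\partial\bar z$ is understood in the
sense of distributions.
\item $\cau\nu(z)=\frac1\pi\int\frac{\nu(\zeta)}{z-\zeta}$ is the Cauchy transform of $\nu$.
\end{itemize}

\section{Introduction}

Bers' approximation theorem \cite{Ber65a} states that an integrable holomorphic function on an
open set $\Omega$ is an $L^1$ limit of rational functions with simple poles on $\partial\Omega$.
Nothing is assumed about the boundary, so that the theorem applies to limit sets and to Julia
sets. It is a statement about quadratic differentials. The theory of automorphic forms uses
differentials of every order $q$, and the corresponding spaces are the following
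(see \cite{Ber65b} and \cite{Kra72}).

\begin{defi}
Let $1\leq p<\infty$ and $q>1$ be real numbers.
\begin{itemize}
\item The Bers space $A^p_q(\Omega)$ consists of the holomorphic functions $f$ on $\Omega$ with
$$\|f\|^p=\int_\Omega|f|^p\rho^{2-pq}<\infty.$$
\item For $Z\subset\C$, the space $R_q(Z)$ consists of the rational functions whose poles lie in
$Z$ and have order less than $q$, and which vanish at infinity to an order greater than $q$.
\end{itemize}
\end{defi}

These orders are the right ones, since $A^p_q(\C\setminus Z)=R_q(Z)$ when $Z$ is finite
(lemma \ref{lem:finite}). The approximation problem asks whether $R_q(\partial\Omega)$ is dense
in $A^p_q(\Omega)$ for an arbitrary $\Omega$.

Bers' theorem is the case $p=1$, $q=2$. The answer is also known to be positive for the other
unweighted spaces of the scale, that is for $pq=2$ and $1\leq p<2$; see Hedberg \cite{Hed72}, who
also explains how capacities enter the unweighted problem when $p\geq2$. Bers' proof applies a
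mollifier of Ahlfors \cite{Ahl64} to a Cauchy transform $F$ which vanishes on $\partial\Omega$,
and uses the estimate $F=O(\delta\log\frac1\delta)$. For $p=1$ and $q>2$ this estimate falls
short by the factor $\rho^{2-q}$. The difficulty is reflected in the theory of Kleinian groups:
the Bers map from automorphic forms to Eichler cohomology is known to be injective when $q=2$
\cite{Ahl64}, and when the group is finitely generated \cite{Ber67} (see also \cite{Kra72}). To
our knowledge, both the approximation problem for $pq\neq2$ and the injectivity problem for
infinitely generated groups have remained open. We solve them here.

\begin{thmM}
Let $1\leq p<\infty$ and $q>1$. If $R_q(\partial\Omega)$ is contained in $A^p_q(\Omega)$, then it
is dense in $A^p_q(\Omega)$. When $pq\geq2$ the inclusion always holds, and $R_q(Z)$ is dense for
every dense subset $Z$ of $\partial\Omega$.
\end{thmM}

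When $pq<2$ the weight is unbounded and the inclusion can fail. For instance, if $\Omega$ is the
interior of the von Koch snowflake and $pq\leq\log4/\log3$, the weight is not integrable near any
boundary point, and $A^p_q(\Omega)$ contains no nonzero rational function.

If $q$ is an integer, $\|f\|$ depends only on the differential $f\,dz^q$, so that
$A^p_q(\Omega)$ is defined for hyperbolic open subsets of $\rs$. Multiple poles are then needed
only on account of isolated boundary points:

\begin{coro}\label{coro:simple}
Let $q\geq2$ be an integer, and let $\Omega$ be an open subset of $\rs$ whose boundary
$\Lambda\subset\rs$ is nonempty and has no isolated point. Let $Z$ be dense in $\Lambda$. The
rational $q$-differentials whose poles are simple and lie in $Z$ are dense in $A^1_q(\Omega)$.
\end{coro}

This gives the application to Kleinian groups (the definitions are recalled in section
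\ref{sec:kleinian}):

\begin{coro}\label{coro:bers}
Let $\Gamma$ be a non-elementary Kleinian group, not necessarily finitely generated, with ordinary
set $\Omega\neq\emptyset$. For every integer $q\geq2$, the Bers map
$$\beta^*:B_q(\Omega,\Gamma)\rightarrow H^1(\Gamma,\Pi_{2q-2})$$
is injective.
\end{coro}

For $pq\geq2$ our proof uses two devices from Astorg's proof of the case $p=1$, $q=2$
\cite{Ast14}: cutoff functions made from the hyperbolic distance, and an estimate on the universal
cover of a finitely punctured sphere which is uniform in the punctures. For $pq<2$ the comparison
with punctured spheres goes in the wrong direction. Moreover, the Cauchy transforms which occur
are not known beforehand to be continuous, or even bounded. We replace the comparison by the
following maximum principle.

\begin{thmA}
Let $2<\ell\leq\infty$ and $0<\beta<1/2$. There is a constant $C=C(\ell,\beta)$ such that for
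every bounded open set $V\subset\C$ and every continuous function $F$ on $\overline V$ with
$\dbar F\in L^\ell_{\mathrm{loc}}(V)$,
$$|F(z)|\leq\max_{\partial V}|F|+C\,\delta_V(z)^\beta\,
\bigl\|\delta_V^{\,1-\beta-2/\ell}\,\dbar F\bigr\|_{L^\ell(V)},\qquad z\in V.$$
\end{thmA}

The right-hand side may be finite although $\dbar F$ is not integrable on $V$, in which case the
Cauchy transform of $\dbar F$ is not available.

On a Jordan domain one may also ask for approximation by polynomials. Their density is classical
for $pq\geq2$. Metzger \cite{Met74} proved it for $p=1$ and $1<q<2$ when the boundary is
rectifiable, and Burbea \cite{Bur77} replaced rectifiability by the integrability of
$\rho^{2-t}$ for exponents $t$ smaller than $pq$. By a separate argument, we show that the
obviously necessary condition is sufficient here too.

\begin{thmB}
Let $\Omega$ be a simply connected domain, $0<p<\infty$ and $pq>1$. If
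$\int_\Omega\rho^{2-pq}<\infty$, the bounded holomorphic functions are dense in $A^p_q(\Omega)$
(defined by the same formula). In particular, on a bounded Jordan domain the polynomials are dense
in $A^p_q(\Omega)$ whenever they belong to it.
\end{thmB}

Section \ref{sec:max} makes no use of the hyperbolic metric; it contains theorem A and two
estimates for solutions of the $\dbar$ equation which vanish on the boundary. Section
\ref{sec:spaces} sets up the duality argument in Bers spaces. The Main Theorem and its corollaries
are proved in section \ref{sec:main}, and theorem B in section \ref{sec:poly}.

\section{A maximum principle for $\dbar$}\label{sec:max}

\subsection{Generalities}

An exponent $\ell\in(2,\infty]$ is fixed throughout this section.

If $\nu(\zeta)/(1+|\zeta|)$ is integrable on $\C$, then $\cau\nu$ converges absolutely almost
everywhere, is locally integrable, and satisfies $\dbar\cau\nu=\nu$. Since $\ell>2$, it converges
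absolutely and is continuous on any open set where $\nu$ is locally in $L^\ell$. If $\nu$ vanishes
outside a bounded set $Q$, then $\|\cau\nu\|_{L^\infty}\leq C(Q,\ell)\|\nu\|_{L^\ell}$.

We shall use three known theorems. The first is Rad\'o's theorem: a continuous function which is
holomorphic outside its zero set is holomorphic. The second is the subharmonic form of Wiman's
theorem (see \cite{Hay89}, chapter 6).

\begin{thm}[Wiman]\label{th:wiman}
Let $v$ be a nonconstant subharmonic function on $\C$ with $v(u)\leq(1+|u|)^\beta$, where
$\beta<1/2$. Then $\limsup_{r\to\infty}\inf_{|u|=r}v(u)=+\infty$.
\end{thm}

The third is Tolsa's weak type inequality: the set where the maximal Cauchy transform of $\nu$
exceeds $t$ has analytic capacity at most $C\|\nu\|_{L^1}/t$ (see \cite{Tol14}, chapters 4 and 6).
The analytic capacity of a continuum is at least a quarter of its diameter, which gives the only
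case we need.

\begin{thm}[Tolsa]\label{th:tolsa}
There is an absolute constant $C_0$ with the following property. Let $\nu\in L^1(\C)$ have compact
support, let $t>0$, and let $J$ be a compact connected set at each point of which $\cau\nu$
converges absolutely and $|\cau\nu|>t$. Then $\diam J\leq C_0\|\nu\|_{L^1}/t$.
\end{thm}

\begin{defi}
For an open set $V\neq\C$, a real number $\beta$ and a function $\mu$ on $V$, set
$$N_\beta(\mu,V)=\bigl\|\delta_V^{\,1-\beta-2/\ell}\mu\bigr\|_{L^\ell(V)}.$$
\end{defi}

If $G(u)=F(z_0+ru)$ and $U=(V-z_0)/r$, a change of variables gives
\begin{equation}\label{eq:scale}
N_\beta(\dbar G,U)=r^\beta N_\beta(\dbar F,V).
\end{equation}
We will argue twice by rescaling and contradiction, a method familiar from elliptic regularity
(see \cite{Sim97}). The compactness comes from the next lemma.

\begin{lem}\label{lem:compact}
Let $U_n$ be open sets with $\delta_{U_n}(0)=1$, and let $G_n$ be continuous on $U_n$, with
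$G_n(0)=1$ and $\re G_n(u)\leq2(1+|u|)$. Assume that $N_\beta(\dbar G_n,U_n)\to0$ for some fixed
$\beta$. Then, along a subsequence:
\begin{itemize}
\item[$i)$] $\delta_{U_n}$ converges locally uniformly on $\C$ to a function $d$ which satisfies
$d(0)=1$ and $d(u)\leq1+|u|$, and vanishes at some point of the unit circle;
\item[$ii)$] $G_n$ converges locally uniformly to a holomorphic function $G$ on the component $U$
of $\{d>0\}$ containing $0$.
\end{itemize}
\end{lem}

\begin{proof}
The functions $\delta_{U_n}$ are $1$-Lipschitz and each has a zero on the unit circle, whence
$i)$. Let $U'\ni0$ be a domain relatively compact in $U$. For large $n$, the functions
$\delta_{U_n}$ lie between two positive constants on $U'$, so $\dbar G_n\to0$ in $L^\ell(U')$.
Hence $e_n=\cau(1_{U'}\dbar G_n)$ tends to $0$ uniformly. By Weyl's lemma the functions $G_n-e_n$
are holomorphic on $U'$. Their real parts are uniformly bounded above and their values at $0$ tend
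to $1$. Montel's theorem and a diagonal argument give $ii)$.
\end{proof}

\subsection{Proof of theorem A}

The last step of the proof is a Phragm\'en--Lindel\"of argument in which the existence of a
single-valued conjugate takes the place of any thickness of the boundary. The same phenomenon
underlies a theorem of Fuchs \cite{Fuc81}.

\begin{proof}[Proof of theorem A]
Since $F$ can be multiplied by any complex number, it suffices to find $C$ such that
$$\re F\leq\max_{\partial V}\re F+C\delta_V^\beta\qquad\text{whenever }N_\beta(\dbar F,V)\leq1.$$
Suppose that for each $n\geq1$ this fails with $C=n$, for some $V_n$ and $F_n$. After subtracting
a real constant from $F_n$, we have $\re F_n<0$ on $\partial V_n$ and
$$L_n:=\sup_{V_n}\frac{\re F_n}{\delta_{V_n}^\beta}>n.$$
The set $\{\re F_n\geq0\}$ is a compact subset of $V_n$, so the supremum is attained at a point
$z_n$. After subtracting an imaginary constant, $F_n(z_n)=L_nr_n^\beta$, where
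$r_n=\delta_{V_n}(z_n)$. On $U_n=(V_n-z_n)/r_n$, let
$$G_n(u)=\frac{F_n(z_n+r_nu)}{F_n(z_n)}.$$
Then $\re G_n\leq\delta_{U_n}^\beta$, and $N_\beta(\dbar G_n,U_n)\leq1/L_n$ by \eqref{eq:scale}.
Lemma \ref{lem:compact} provides $d$, $U$ and a holomorphic function $G$ on $U$ with $G(0)=1$ and
$\re G\leq d^\beta$.

Let $v=\max(\re G,0)$ on $U$ and $v=0$ elsewhere. As $d$ vanishes on $\partial U$, the function
$v$ is continuous on $\C$. It is nonnegative, and harmonic where it is positive, so it is
subharmonic. We have $v(0)=1$ and $v(u)\leq(1+|u|)^\beta$, and $v$ vanishes at a point $u_0$ of
the unit circle. By theorem \ref{th:wiman}, there is $R>1$ such that $v>0$ on the circle $|u|=R$.

On an annulus around this circle, $v$ is the real part of the holomorphic function $G$. The mean
$m(r)$ of $v$ over $|u|=r$ is therefore constant for $r$ near $R$: it is the real part of the
constant term in the Laurent series of $G$. But $m$ is a nondecreasing convex function of
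$\log r$. It follows that $m$ is constant on $(0,R]$, so that $m(R)=v(0)$. By the maximum
principle, $v$ coincides on $B(0,R)$ with the Poisson integral of its boundary values. These are
positive, which contradicts $v(u_0)=0$.
\end{proof}

\subsection{Decay at the boundary}

Our first application passes from the pointwise vanishing of a Cauchy integral on $\partial\Omega$
to a uniform estimate. Theorem \ref{th:tolsa} is used to control level sets near a point of
absolute convergence, as it is in \cite{ARS09}.

\begin{prop}\label{prop:holder}
Let $0<\beta<1/2$ be such that $\lambda=1-\beta-2/\ell\geq0$. Let $D$ be an open disk, $h$ a
holomorphic function on $D$, and $\nu\in L^1(\C)$ a function vanishing outside $D\cap\Omega$, with
$\delta^\lambda\nu\in L^\ell(\Omega)$. Set $F=h+\cau\nu$, and assume that for every
$c\in D\cap\partial\Omega$,
$$\int\frac{|\nu(\zeta)|}{|\zeta-c|}<\infty\qquad\text{and}\qquad F(c)=0.$$
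Then $F/\delta^\beta$ is bounded on $Q\cap\Omega$ for every compact set $Q\subset D$.
\end{prop}

\begin{proof}
The function $F$ is continuous on $D\cap\Omega$. Fix $t>0$ and consider the open set
$W=\{z\in D\cap\Omega:|F(z)|>t\}$.

$a)$ Let $c\in D\cap\partial\Omega$. We claim that for all small enough $r$, every component of
$W$ which meets $B(c,r)$ is contained in $B(c,2r)$. Let $\nu_r=1_{B(c,4r)}\nu$ and
$$\varepsilon(r)=\int\frac{|\nu(\zeta)|}{|\zeta-c|}\min\Bigl(1,\frac{4r}{|\zeta-c|}\Bigr).$$
By dominated convergence $\varepsilon(r)\to0$ as $r\to0$, and
$\|\nu_r\|_{L^1}\leq4r\varepsilon(r)$. If $|z-c|\leq2r$ and $|\zeta-c|\geq4r$, then
$$\Bigl|\frac1{z-\zeta}-\frac1{c-\zeta}\Bigr|\leq\frac{4r}{|\zeta-c|^2}.$$
Since $F(c)=0$, we get for $z\in\Omega$ with $|z-c|\leq2r$:
$$|F(z)-\cau\nu_r(z)|\leq|h(z)-h(c)|+|\cau(\nu-\nu_r)(z)-\cau\nu(c)|
\leq|h(z)-h(c)|+\varepsilon(r).$$
This is less than $t/2$ when $r$ is small. A component of $W$ which meets $B(c,r)$ and is not
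contained in $B(c,2r)$ contains a path $J\subset\overline{B(c,2r)}$ of diameter at least $r$. On
$J$ we have $|\cau\nu_r|>t/2$, so theorem \ref{th:tolsa} gives $r\leq8C_0r\varepsilon(r)/t$. This
is false for small $r$, and the claim follows.

$b)$ Take $r$ as in $a)$, with $\overline{B(c,2r)}\subset D$, and let $V$ be a component of $W$
meeting $B(c,r)$. Then $\overline V\subset D$. If $\overline V$ contained a point
$c'\in\partial\Omega$, the claim applied at $c'$ would give $V\subset B(c',2r')$ for all small
$r'$, which is absurd. Thus $\overline V\subset D\cap\Omega$, so $F$ is continuous on
$\overline V$ and $|F|=t$ on $\partial V$. As $\delta_V\leq\delta$ and $\lambda\geq0$, theorem A
gives
$$|F|\leq t+C(2r)^\beta\|\delta^\lambda\nu\|_{L^\ell}\qquad\text{on }V,$$
with $C$ independent of $V$. The same bound therefore holds on all of $B(c,r)\cap\Omega$. Letting
$r$ and then $t$ tend to $0$, we see that $F(z)\to0$ as $z\to c$ in $\Omega$. So $F$ is continuous
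on $D\cap\overline\Omega$.

$c)$ Let $\chi$ be a smooth function with compact support in $D$, equal to $1$ on $Q$, and now let
$V=D\cap\Omega$. By $b)$, the function $F\dbar\chi$ is bounded on $V$, and $\chi F$ extends
continuously by $0$ to $\partial V$. Since $\dbar(\chi F)=\chi\nu+F\dbar\chi$, the quantity
$N_\beta(\dbar(\chi F),V)$ is finite. By theorem A, $|\chi F|\leq C'\delta_V^\beta\leq
C'\delta^\beta$.
\end{proof}

For a function which vanishes on the boundary, the exponent can then be raised beyond $1/2$.

\begin{prop}\label{prop:improve}
Let $0<s<1$ and $0<\beta<1/2$, and assume that $0\notin\Omega$. Let $F$ be a continuous function
on $\Omega$ such that $N_s(\dbar F,\Omega)<\infty$ and
\begin{equation}\label{eq:apriori}
|F(z)|\leq C\,\delta(z)^\beta(1+|z|)^{1-2\beta}.
\end{equation}
Then $F/\delta^s$ is bounded on $\Omega$.
\end{prop}

\begin{proof}
We may assume that $F\not\equiv0$. Let $\sigma=\beta/2$ and
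$$w_n(z)=\delta(z)^s+\frac1n\,\delta(z)^\sigma(1+|z|)^{1-2\sigma}.$$
By \eqref{eq:apriori}, $|F|/w_n\leq Cn\,\delta^\sigma(1+|z|)^{-2\sigma}$. Since
$\delta(z)\leq|z|$, the right-hand side is arbitrarily small outside suitable compact subsets of
$\Omega$. So $|F|/w_n$ attains its maximum $L_n$ at a point $z_n$. The sequence $L_n$ is
nondecreasing, and if it is bounded we conclude by letting $n\to\infty$.

Suppose that $L_n\to\infty$. Let $r_n=\delta(z_n)$, $U_n=(\Omega-z_n)/r_n$ and
$G_n(u)=F(z_n+r_nu)/F(z_n)$. From $r_n\leq|z_n|$ we get $1+|z_n+r_nu|\leq(1+|z_n|)(1+|u|)$, whence
$$|G_n(u)|\leq\frac{w_n(z_n+r_nu)}{w_n(z_n)}
\leq\delta_{U_n}(u)^s+\delta_{U_n}(u)^\sigma(1+|u|)^{1-2\sigma}\leq2(1+|u|).$$
Moreover $|F(z_n)|\geq L_nr_n^s$, so $N_s(\dbar G_n,U_n)\to0$ by \eqref{eq:scale}. Lemma
\ref{lem:compact} provides $d$, $U$ and a holomorphic function $G$ on $U$ with
$$G(0)=1,\qquad|G(u)|\leq d(u)^s+d(u)^\sigma(1+|u|)^{1-2\sigma}.$$
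Extended by $0$ outside $U$, the function $G$ is continuous, hence entire by Rad\'o's theorem. It
is $o(|u|)$ at infinity, so it is constant. This is impossible, because $G(0)=1$ and $G$ has a
zero on the unit circle.
\end{proof}

\section{Bers spaces}\label{sec:spaces}

In this section and the next, $1\leq p<\infty$ and $q>1$. We write
$$\kappa=\frac2p-q,\qquad\text{so that}\qquad\|f\|=\|\rho^\kappa f\|_{L^p(\Omega)}.$$

\subsection{Finitely punctured planes}

If $X\subset\C$ is a finite set with at least two points, we abbreviate $\rho_{\C\setminus X}$ to
$\rho_X$. Recall that $\rho_X(z)$ is comparable to $1/(r|\log r|)$, where $r=|z-a|$ near a point
$a\in X$, and $r=|z|$ near infinity.

\begin{lem}\label{lem:finite}
We have $A^p_q(\C\setminus X)=R_q(X)$.
\end{lem}

\begin{proof}
Near a puncture or near infinity, the integral of $r^{kp}\rho_X^{2-pq}$ is comparable to
$$\int r^{p(k+q)-1}|\log r|^{pq-2}\,dr.$$
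As $pq-2>-1$, this converges at $0$ exactly when $k>-q$, and at infinity exactly when $k<-q$.
Hence $R_q(X)\subset A^p_q(\C\setminus X)$. Conversely, on a circle, the modulus of each term of a
Laurent series is at most the $L^p$ mean of its sum. So the expansions of a function of
$A^p_q(\C\setminus X)$ contain only powers $k>-q$ at the points of $X$, and only powers $k<-q$ at
infinity.
\end{proof}

The next fact is standard.

\begin{lem}\label{lem:metric}
Let $(X_n)$ be an increasing sequence of finite subsets of $\partial\Omega$, with at least two
points, whose union is dense in $\partial\Omega$. Then $\rho_{X_n}$ increases to $\rho$ on
$\Omega$.
\end{lem}

\begin{proof}
By the Schwarz lemma the sequence is nondecreasing and bounded by $\rho$. Let $z\in\Omega$, and let
$\tau_n:\Delta\to\C\setminus X_n$ be a universal cover with $\tau_n(0)=z$. By Montel's theorem a
subsequence converges to a holomorphic function $\tau$, and
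$|\tau'(0)|=\lim1/\rho_{X_n}(z)>0$. By Hurwitz's theorem $\tau$ omits $\bigcup X_n$. Its image is
open and connected, so it avoids $\partial\Omega$ and lies in $\Omega$. Therefore
$|\tau'(0)|\leq1/\rho(z)$.
\end{proof}

\subsection{Duality}

\begin{defi}
A coefficient on $\Omega$ is a Borel function $\mu$ on $\C$, vanishing outside $\Omega$, such that
$\rho^{-\kappa}\mu\in L^{p'}(\Omega)$. It annihilates a function $f\in A^p_q(\Omega)$ if
$\int f\mu=0$.
\end{defi}

By the Hahn--Banach theorem, a subspace of $A^p_q(\Omega)$ is dense provided every coefficient
which annihilates it annihilates all of $A^p_q(\Omega)$. We will check this by means of the
following lemma, whose proof is the one given in \cite{Ast14} for $p=1$, $q=2$.

\begin{lem}\label{lem:cutoff}
Let $\mu$ be a coefficient on $\Omega$. If $\mu=\dbar F$ on $\Omega$, with
$\rho^{1-\kappa}F\in L^{p'}(\Omega)$, then $\mu$ annihilates $A^p_q(\Omega)$.
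\end{lem}

\begin{proof}
Let $U$ be a component of $\Omega$, let $z\in U$, and let $d_U$ be the hyperbolic distance. Set
\begin{equation}\label{eq:chi}
\chi_n=\max\bigl(0,1-d_U(z,\cdot)/n\bigr)\ \text{ on }U,\qquad\chi_n=0\ \text{ elsewhere}.
\end{equation}
The metric being complete, $\chi_n$ is a Lipschitz function with compact support in $U$. It tends
to $1$ on $U$, and $|\dbar\chi_n|\leq\rho/n$. For $f\in A^p_q(\Omega)$ we may use $\chi_nf$ as a
test function, which gives
$$\Bigl|\int\chi_nf\mu\Bigr|=\Bigl|\int fF\,\dbar\chi_n\Bigr|
\leq\frac1n\,\|\rho^\kappa f\|_{L^p}\,\|\rho^{1-\kappa}F\|_{L^{p'}}.$$
Hence $\int_Uf\mu=0$, and it remains to sum over the components.
\end{proof}

\subsection{Poincar\'e series with one pole}

Pushing forward the function $1/u$ by a universal cover produces a Cauchy kernel adapted to the
hyperbolic metric. What matters is that its bounds are independent of the open set.

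\begin{lem}\label{lem:kernel}
For every $z\in\Omega$ there is a meromorphic function $K_z$ on $\Omega$ with the following
properties.
\begin{itemize}
\item[$i)$] The function $K_z(\zeta)-1/(\zeta-z)$ is holomorphic on $\Omega$.
\item[$ii)$] We have $\int_\Omega|K_z|\rho^{2-q}<\infty$.
\item[$iii)$] For every coefficient $\mu$ there is a measurable function
$M\mu:\Omega\to[0,\infty]$ such that
$$\int|K_z\mu|\leq M\mu(z)\ \text{ for all }z\in\Omega,\qquad
\|\rho^{1-\kappa}M\mu\|_{L^{p'}(\Omega)}\leq c_q\,\|\rho^{-\kappa}\mu\|_{L^{p'}(\Omega)},$$
where $c_q=\int_\Delta|u|^{-1}(1-|u|^2)^{q-2}<\infty$.
\end{itemize}
\end{lem}

\begin{proof}
Let $U$ be the component of $\Omega$ containing $z$, and $\tau:\Delta\to U$ a universal cover with
$\tau(0)=z$. Define the powers of $\tau'$ by a holomorphic branch of $\log\tau'$ on $\Delta$. Set
$K_z=0$ on $\Omega\setminus U$, and
$$K_z(\zeta)=\tau'(0)^{q-1}\sum_{\tau(u)=\zeta}\frac1{u\,\tau'(u)^q},\qquad\zeta\in U.$$
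Let $\mu$ be any Borel function, and let $g=\rho^{q-2}|\mu|$. We change variables, using
$\rho(\tau(u))|\tau'(u)|=(1-|u|^2)^{-1}$:
\begin{equation}\label{eq:M}
|\tau'(0)|^{q-1}\int_U|\mu(\zeta)|\sum_{\tau(u)=\zeta}\frac1{|u|\,|\tau'(u)|^q}
=\rho(z)^{1-q}\int_\Delta g(\tau(u))\frac{(1-|u|^2)^{q-2}}{|u|}=:M\mu(z).
\end{equation}
For $\mu=\rho^{2-q}$ this equals $c_q\rho(z)^{1-q}$. So over any evenly covered disk the series
converges absolutely in $L^1_{\mathrm{loc}}$, hence locally uniformly, and $ii)$ holds. Its only
singular term comes from the inverse branch sending $z$ to $0$, and has a simple pole of residue
$1$ at $z$. This proves $i)$.

Let $m$ be the hyperbolic area measure, of density $\rho^2$. The inequality in $iii)$ can be
written
\begin{equation}\label{eq:Mbound}
\|\rho^{q-1}M\mu\|_{L^{p'}(m)}\leq c_q\|g\|_{L^{p'}(m)}.
\end{equation}
For $0<r<1$, let $S_rg(z)$ be the mean of $g\circ\tau$ over the circle $|u|=r$. This is the mean
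of $g$ over the endpoints of the geodesics issuing from $z$ with a given length, which depends only
on $r$. The geodesic flow preserves the Liouville measure, so $S_r$ preserves the $m$-integral of
nonnegative functions. By Jensen's inequality, $S_r$ is a contraction of $L^{p'}(m)$. Since
$$\rho^{q-1}M\mu=2\pi\int_0^1(S_rg)\,(1-r^2)^{q-2}\,dr,$$
Minkowski's inequality gives \eqref{eq:Mbound}.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

The Main Theorem is the conjunction of theorems \ref{th:large} and \ref{th:small} below.

\subsection{The case $pq\geq2$}

\begin{thm}\label{th:large}
Assume that $pq\geq2$, and let $Z$ be dense in $\partial\Omega$. Then $R_q(Z)$ is a dense subspace
of $A^p_q(\Omega)$.
\end{thm}

\begin{proof}
Here $\kappa\leq0$. For a finite set $X\subset\partial\Omega$ with at least two points we have
$\rho_X\leq\rho$, so that on $\Omega$
\begin{equation}\label{eq:compare}
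\rho^\kappa\leq\rho_X^\kappa,\qquad\rho_X^{-\kappa}\leq\rho^{-\kappa}.
\end{equation}
The first inequality and lemma \ref{lem:finite} show that
$R_q(\partial\Omega)\subset A^p_q(\Omega)$.

Let $\mu$ be a coefficient on $\Omega$ which annihilates $R_q(Z)$. Choose distinct points
$a,b\in Z$, let $k$ be the integer part of $q$, and set
$$P(z)=(z-a)^{k-1}(z-b),\qquad H_z(\zeta)=\frac{P(z)}{P(\zeta)(\zeta-z)}.$$
The zeros of $P$ have order less than $q$, and $\deg P+1>q$. By the computation in lemma
\ref{lem:finite}, the function $\rho_{\{a,b\}}^\kappa/(|P|(1+|\zeta|))$ is in $L^p(\C)$. By
\eqref{eq:compare} and H\"older's inequality, $\mu/(P\,(1+|\zeta|))$ is integrable. So
$$F(z)=P(z)\,\cau(\mu/P)(z)=-\frac1\pi\int H_z\mu$$
is defined almost everywhere, is locally integrable, and satisfies $\dbar F=\mu$.

Let $X$ be a finite subset of $Z$ containing $a$ and $b$. By \eqref{eq:compare}, $\mu$ is also a
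coefficient on $\C\setminus X$. Let $K_z^X$ and $M^X\mu$ be given by lemma \ref{lem:kernel} for
the open set $\C\setminus X$. For $z\in\Omega$, both $H_z$ and $K_z^X$ are integrable against
$\rho_X^{2-q}$, and their difference is holomorphic on $\C\setminus X$. Therefore
$$H_z-K_z^X\in A^1_q(\C\setminus X)=R_q(X),$$
and $\mu$ annihilates this function. It follows that $\pi|F|\leq M^X\mu$ almost everywhere on
$\Omega$, whence
$$\pi\|\rho_X^{1-\kappa}F\|_{L^{p'}(\Omega)}\leq c_q\|\rho_X^{-\kappa}\mu\|_{L^{p'}(\Omega)}
\leq c_q\|\rho^{-\kappa}\mu\|_{L^{p'}(\Omega)}.$$
Let $X$ run through an increasing sequence whose union is dense in $\partial\Omega$. Lemma
\ref{lem:metric} and monotone convergence give $\rho^{1-\kappa}F\in L^{p'}(\Omega)$. By lemma
\ref{lem:cutoff}, $\mu$ annihilates $A^p_q(\Omega)$.
\end{proof}

\subsection{The case $pq<2$}

\begin{thm}\label{th:small}
Assume that $pq<2$ and that $R_q(\partial\Omega)\subset A^p_q(\Omega)$. Then
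$R_q(\partial\Omega)$ is dense in $A^p_q(\Omega)$.
\end{thm}

\begin{proof}
Now $1<q<2$, $p<2$ and $\kappa>0$. We apply section \ref{sec:max} with
$$\ell=p',\qquad s=q-1,\qquad\beta=\tfrac12\min(s,1-s),\qquad\lambda=1-\beta-2/\ell.$$
Observe that $\kappa=1-s-2/\ell$, so that $\lambda=\kappa+s-\beta>0$. After a translation,
$0\in\partial\Omega$. Then $\delta(z)\leq|z|$, and
\begin{equation}\label{eq:lambda}
\delta(z)^\lambda\leq|z|^{s-\beta}\delta(z)^\kappa.
\end{equation}
Let $\mu$ be a coefficient which annihilates $R_q(\partial\Omega)$. Since $\delta\leq1/\rho$,
\begin{equation}\label{eq:Ns}
N_s(\mu,\Omega)=\|\delta^\kappa\mu\|_{L^\ell}\leq\|\rho^{-\kappa}\mu\|_{L^\ell}<\infty.
\end{equation}
Set
$$H_z(\zeta)=\frac z{\zeta(\zeta-z)}=\frac1{\zeta-z}-\frac1\zeta,\qquad
F(z)=-\frac1\pi\int H_z\mu.$$
For $c\in\partial\Omega$ we have $H_c\in R_q(\partial\Omega)$. So, by our two assumptions,
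\begin{equation}\label{eq:vanish}
H_c\,\mu\in L^1(\C)\quad\text{and}\quad\int H_c\,\mu=0\qquad\text{for all }c\in\partial\Omega.
\end{equation}
Taking any $c\neq0$, we find that $\mu/(|\zeta|(1+|\zeta|))$ is integrable. Thus $F$ is defined at
every point of $\overline\Omega$. It is continuous on $\Omega$, where $\dbar F=\mu$.

$a)$ Estimate on bounded sets. On a disk $D=B(0,R)$ we have $F=h+\cau(1_D\mu)$, where
$$h(z)=\frac1\pi\int_D\frac{\mu(\zeta)}\zeta-\frac1\pi\int_{\C\setminus D}H_z\mu$$
is holomorphic. By \eqref{eq:lambda} and \eqref{eq:Ns}, $\delta^\lambda\mu\in L^\ell(D)$. By
\eqref{eq:vanish}, for every $c\in D\cap\partial\Omega$ the function $\mu/(\zeta-c)$ is integrable
on $D$ and $F(c)=0$. Proposition \ref{prop:holder} shows that $F/\delta^\beta$ is bounded on every
bounded subset of $\Omega$.

$b)$ Estimate at infinity. Suppose that $\Omega$ is unbounded, and set
$$\tilde\Omega=\{1/z:z\in\Omega\},\qquad\tilde\delta=\delta_{\tilde\Omega},\qquad
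\tilde\mu(v)=-v^3|v|^{-4}\mu(1/v).$$
The boundary of $\tilde\Omega$ consists of $0$ and of the points $1/c$ with
$c\in\partial\Omega\setminus\{0\}$. The identity $uH_{1/u}(1/v)=-v^3H_u(v)$ shows that
$$\tilde F(u):=-\frac1\pi\int H_u\tilde\mu=uF(1/u),\qquad u\in\tilde\Omega,$$
and that \eqref{eq:vanish} holds for $\tilde\Omega$ and $\tilde\mu$. Next,
\begin{equation}\label{eq:invert}
\tilde\delta(1/z)\leq2\delta(z)/|z|^2,\qquad z\in\Omega.
\end{equation}
Indeed, if $\delta(z)\leq|z|/2$, a point $c\in\partial\Omega$ closest to $z$ satisfies
$|c|\geq|z|/2$, and $|1/z-1/c|\leq2\delta(z)/|z|^2$. Otherwise it is enough to use
$\tilde\delta(1/z)\leq1/|z|$. From \eqref{eq:invert} and \eqref{eq:lambda} we obtain
$$\|\tilde\delta^\lambda\tilde\mu\|_{L^\ell(\Delta)}
=\bigl\||z|^{1-4/\ell}\,\tilde\delta(1/z)^\lambda\mu\bigr\|_{L^\ell(|z|>1)}
\leq2^\lambda\bigl\||z|^{s+\beta-1}\delta^\kappa\mu\bigr\|_{L^\ell(|z|>1)},$$
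which is finite because $s+\beta<1$. The argument of $a)$ therefore applies to $\tilde F$ on the
disk $\Delta$, and gives $|\tilde F(u)|\leq C\tilde\delta(u)^\beta$ for $u\in\tilde\Omega$,
$|u|\leq1/2$. By \eqref{eq:invert}, we get $|F(z)|\leq C'\delta(z)^\beta|z|^{1-2\beta}$ for
$z\in\Omega$, $|z|\geq2$.

$c)$ Conclusion. By $a)$ and $b)$, the function $F$ satisfies \eqref{eq:apriori}. In view of
\eqref{eq:Ns}, proposition \ref{prop:improve} gives
\begin{equation}\label{eq:hypbound}
|F|\leq C\delta^s\leq C\rho^{1-q}\qquad\text{on }\Omega.
\end{equation}
Let $z\in\Omega$. Let $\chi_n$ be the cutoff \eqref{eq:chi} centered at $z$, and let $K_z$ be given
by lemma \ref{lem:kernel}. The function $\phi=\chi_nF$ is continuous with compact support in
$\Omega$, and $\dbar\phi\in L^\ell$. So $\phi=\cau(\dbar\phi)$ everywhere, and
$\int g\,\dbar\phi=0$ for every holomorphic function $g$ on $\Omega$. By item $i)$ of lemma
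\ref{lem:kernel},
$$-\pi F(z)=\int K_z\,\dbar\phi=\int K_z\chi_n\mu+\int K_zF\,\dbar\chi_n.$$
By \eqref{eq:hypbound}, the last integral is at most $\frac Cn\int|K_z|\rho^{2-q}$ in modulus, so
it tends to $0$. Thus $\pi|F|\leq M\mu$ on $\Omega$, and $\rho^{1-\kappa}F\in L^{p'}(\Omega)$. By
lemma \ref{lem:cutoff}, $\mu$ annihilates $A^p_q(\Omega)$.
\end{proof}

\subsection{Kleinian groups}\label{sec:kleinian}

From now until the end of this section, $p=1$ and $q\geq2$ is an integer.

\begin{proof}[Proof of corollary \ref{coro:simple}]
First use a coordinate in which $\infty\in\Lambda$. A function $f$ vanishes at infinity to an
order greater than $q$ exactly when $f\,dz^q$ has a pole of order at most $q-1$ there. So by
theorem \ref{th:large}, the rational $q$-differentials with poles in $\Lambda$ of order at most
$q-1$ form a dense subspace of $A^1_q(\Omega)$. It remains to approximate one such differential
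$\phi\neq0$.

Now use a coordinate in which $\infty\in\Omega$, and write
$$\phi=\frac{T(z)\,dz^q}{(z-a_1)\cdots(z-a_k)},$$
where $T$ is a polynomial of degree at most $k-2q$, and each $a_j\in\Lambda$ is repeated at most
$q-1$ times. As $\Lambda$ has no isolated point, there are distinct points
$a_{1,n},\dots,a_{k,n}$ of $Z$ with $a_{j,n}\to a_j$. Let $\phi_n$ be obtained by replacing $a_j$
with $a_{j,n}$ in the denominator. Then $\phi_n/\phi\to1$ uniformly outside any neighborhood of
the $a_j$.

Let $a$ be one of the $a_j$, and fix two other points $b_1,b_2$ of $\Lambda$. For $c\in\Lambda$
close to $a$, the density $\rho$ is at least that of $\rs\setminus\{c,b_1,b_2\}$. The M\"obius maps
sending $(c,b_1,b_2)$ to $(0,1,\infty)$ are uniformly bi-Lipschitz near $a$. Hence
$$1/\rho(z)\leq C|z-c|\log\frac1{|z-c|}$$
for $z\in\Omega$ and $c\in\Lambda$ in a fixed neighborhood of $a$. If $d$ denotes the distance from
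$z$ to the closest of the $a_{j,n}$, we get in a smaller neighborhood, for all large $n$,
$$|\phi_n|\rho^{2-q}\leq Cd^{1-q}\Bigl(d\log\frac1d\Bigr)^{q-2}
\leq C'\sum_j|z-a_{j,n}|^{-3/2}.$$
The same estimate holds for $\phi$, with $a_j$ in place of $a_{j,n}$. So for small $\varepsilon$
the disks $B(a_j,\varepsilon)$ contribute $O(\sqrt\varepsilon)$ to $\|\phi_n-\phi\|$, uniformly for
large $n$. Therefore $\|\phi_n-\phi\|\to0$.
\end{proof}

We recall the construction of the Bers map from \cite{Ber67} and \cite{Kra72}. Let $\Gamma$ be a
non-elementary Kleinian group with ordinary set $\Omega$, conjugated so that $\infty\in\Omega$. Its
limit set $\Lambda$ is the boundary of $\Omega$. It has no isolated point, and the fixed points of
loxodromic elements are dense in it. The group acts on the space $\Pi_{2q-2}$ of polynomials of
degree at most $2q-2$ by $T\cdot\gamma=(T\circ\gamma)(\gamma')^{1-q}$.

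\begin{defi}
The space $B_q(\Omega,\Gamma)$ consists of the $\Gamma$-invariant holomorphic differentials
$\varphi\,dz^q$ on $\Omega$ such that $\rho^{-q}|\varphi|$ is bounded. Given such a differential,
let $\mu=\rho^{2-2q}\overline\varphi$ on $\Omega$ and $\mu=0$ on $\Lambda$. A potential for
$\varphi$ is a continuous function $F$ on $\C$ such that $\dbar F=\mu$ and $F(z)=O(|z|^{2q-2})$ at
infinity.
\end{defi}

Two potentials differ by an element of $\Pi_{2q-2}$. If $P$ is a polynomial of degree $2q-1$ with
simple zeros, the unique potential vanishing at these zeros is
\begin{equation}\label{eq:potential}
F(z)=-\frac{P(z)}\pi\int\frac{\mu(\zeta)}{P(\zeta)(\zeta-z)}.
\end{equation}
For any potential $F$, the map $\gamma\mapsto(F\circ\gamma)(\gamma')^{1-q}-F$ is a cocycle with
values in $\Pi_{2q-2}$. Its class is $\beta^*\varphi$, and the map $\beta^*$ is antilinear.

\begin{proof}[Proof of corollary \ref{coro:bers}]
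With corollary \ref{coro:simple} in hand, the classical argument for $q=2$ applies. If
$\beta^*\varphi=0$, some potential satisfies $F\circ\gamma=(\gamma')^{q-1}F$ for all
$\gamma\in\Gamma$. It vanishes at the loxodromic fixed points, hence on $\Lambda$. Choose $P$ with
its zeros in $\Lambda$. Then $F$ is given by \eqref{eq:potential}, so $\mu$ annihilates the
differentials
$$\frac{d\zeta^q}{P(\zeta)(\zeta-c)},\qquad c\in\Lambda,\quad P(c)\neq0.$$
They span the rational $q$-differentials with simple poles in $\Lambda$, because a nonzero rational
$q$-differential has at least $2q$ poles. By corollary \ref{coro:simple}, $\mu$ annihilates
$A^1_q(\Omega)$.

Let $\tau:\Delta\to U$ be a universal cover of a component of $\Omega$, and write
$\tau^*(\varphi\,dz^q)=\psi\,du^q$. The pushforward $\theta=\tau_*(du^q)$, extended by $0$ outside
$U$, belongs to $A^1_q(\Omega)$, by a change of variables as in \eqref{eq:M}. Hence
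$$0=\int\theta\mu=\int_\Delta(1-|u|^2)^{2q-2}\,\overline{\psi(u)}
=\frac\pi{2q-1}\,\overline{\psi(0)}.$$
As $\tau(0)$ can be any point of $\Omega$, we conclude that $\varphi=0$.
\end{proof}

\section{Polynomial approximation}\label{sec:poly}

Theorem B says that a power of the derivative of a conformal map is cyclic in any standard weighted
Bergman space of the disk which contains it. We lower the power in small steps by means of
dilations, as in Shapiro \cite{Sha64} and Hedberg \cite{Hed65}. Their method requires some
integrability to spare. We do without it by correcting the dilations with outer functions (for
related cyclicity results, see \cite{Bor96}). The cost of the correction is controlled by an
inequality of Makarov (see \cite{Pom92}, chapter 8): if $b$ is holomorphic on $\Delta$, with
$b(0)=0$ and $(1-|z|)|b'(z)|\leq B$, then
\begin{equation}\label{eq:makarov}
\int_{\partial\Delta}|b(r\xi)|^6\,|d\xi|\leq CB^6\Bigl(\log\frac1{1-r}\Bigr)^3,\qquad0<r<1.
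\end{equation}

\begin{proof}[Proof of theorem B]
Let $\tau:\Delta\to\Omega$ be a conformal isomorphism, and write $g=(\tau'/\tau'(0))^q=e^b$ with
$b(0)=0$. By Koebe's theorem, $(1-|z|)|b'(z)|\leq B:=6q$. Up to a constant factor,
$f\mapsto(f\circ\tau)g$ is an isometry from $A^p_q(\Omega)$ onto $A^p_q(\Delta)$, and the
hypothesis means that $g\in A^p_q(\Delta)$.

For $f\in A^p_q(\Delta)$, let $[f]$ be the closure of $H^\infty(\Delta)f$. We must show that
$[g]=A^p_q(\Delta)$. Since the weight is radial, $[1]=A^p_q(\Delta)$. Also, $f_1\in[f]$ implies
$[f_1]\subset[f]$. Choose $\eta>0$ with $2p\eta<pq-1$, and then $\varepsilon=1/k$, where $k$ is a
positive integer, with $\varepsilon B\leq\eta$. It is enough to prove that
\begin{equation}\label{eq:step}
g^{\theta-\varepsilon}\in[g^\theta]\qquad\text{for }\varepsilon\leq\theta\leq1,
\end{equation}
since $k$ applications of \eqref{eq:step} give $1\in[g]$.

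Let $r_n=1-2^{-n}$ and $I_z=\{\xi\in\partial\Delta:|\xi-z|<2(1-|z|)\}$. The harmonic measure of
$I_z$ seen from $z$ is at least an absolute constant $c>0$. Set
$$Y_n=\{z\in\Delta:|z|\geq r_n,\ |g(z)|>(1-|z|)^{-\eta}\},\qquad E_n=\bigcup_{z\in Y_n}I_z.$$
Let $z\in Y_n$ and $\xi\in I_z$, and let $j\geq n$ be such that $r_j\leq|z|<r_{j+1}$. Then
$|z-r_j\xi|\leq3\cdot2^{-j}$, so $|b(z)-b(r_j\xi)|\leq6B$ and $|b(r_j\xi)|\geq j\eta\log2-6B$. By
\eqref{eq:makarov} and Chebyshev's inequality, the length of $E_n$ is
$O(\sum_{j\geq n}j^{-3})=O(n^{-2})$.

Let $\omega_n$ be the outer function with $\omega_n(0)>0$ whose modulus on the circle is
$e^{-n\eta/c}$ on $E_n$ and $1$ elsewhere. Then $|\omega_n|\leq1$ on $\Delta$, and
$|\omega_n|\leq2^{-n\eta}$ on $Y_n$. Moreover $\log\omega_n(0)=O(1/n)$, so $\omega_n\to1$
pointwise. The bounded functions
$$h_n(z)=\omega_n(z)\,g(r_nz)^{-\varepsilon}$$
therefore satisfy $h_ng^\theta\to g^{\theta-\varepsilon}$ pointwise. Since
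$|b(r_nz)|\leq Bn\log2$, we have $|g(r_nz)|^{-\varepsilon}\leq2^{n\eta}$. There are three regions
to examine.
\begin{itemize}
\item If $|z|<r_n$, then $|b(z)-b(r_nz)|\leq B$, so
$|h_ng^\theta|\leq e^\eta|g|^{\theta-\varepsilon}\leq e^\eta(1+|g|)$.
\item If $z\in Y_n$, then $|h_n|\leq1$, so $|h_ng^\theta|\leq1+|g|$.
\item If $|z|\geq r_n$ and $z\notin Y_n$, then $|h_n|$ and $|g|^\theta$ are both at most
$(1-|z|)^{-\eta}$.
\end{itemize}
In all cases $|h_ng^\theta|\leq e^\eta(1+|g|)+(1-|z|)^{-2\eta}$. By the choice of $\eta$, the
$p$-th power of this function is integrable against $(1-|z|^2)^{pq-2}$. Dominated convergence gives
\eqref{eq:step}.

Finally, on a bounded Jordan domain, every bounded holomorphic function is the pointwise limit of a
uniformly bounded sequence of polynomials \cite{Far35}. The weight being integrable, the
convergence takes place in $A^p_q(\Omega)$.
\end{proof}

\end{document}
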